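\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\go}{\mathring{g}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of the Hogg--Nguyen Theorem on the Non-Compact Yamabe Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hogg and Nguyen solved the Yamabe problem on asymptotically locally hyperbolic
manifolds assuming only $C^1$ decay of the metric and decay of the scalar
curvature. We give a short proof of their theorem. Existence, uniqueness and
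maximality all follow from Ahlfors' comparison argument and two explicit
functions, an exponential and a parabola. We also fill a gap in the construction
of asymptotic coordinates for the new metric when the decay exponent is at most
one, and we recover their volume ratio criterion for existence.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, connected, complete, non-compact Riemannian manifold of
dimension $n\ge3$, with scalar curvature $S_g$. For a positive function $u$, the
metric $\tilde g=u^{\frac4{n-2}}g$ has scalar curvature $-n(n-1)$ exactly when
\begin{equation}\label{Ya}
-c_n\Delta_gu+S_gu=-n(n-1)u^{\frac{n+2}{n-2}},\qquad c_n=\frac{4(n-1)}{n-2}.\tag{Ya}
\end{equation}
The Yamabe problem of negative curvature type asks for a solution such that
$\tilde g$ is complete. Solutions are understood to be positive.

Loewner and Nirenberg \cite{LN} solved this problem on regular Euclidean
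domains. Aviles and McOwen \cite{AM} gave existence criteria on general
manifolds, and showed that negativity of $S_g$ near infinity is not enough.
Conformally compact manifolds were treated by Andersson, Chru\'sciel and
Friedrich \cite{ACF}, and with less regularity in \cite{AILA}. Allen, Lee and
Maxwell \cite{ALM} used Fredholm theory to reach compactifications of class
$W^{1,p}$ with $p>n$.

Hogg and Nguyen \cite{HN} considered asymptotically locally hyperbolic (ALH)
metrics, which approach a model at the rate $e^{-\alpha r}$ in $C^1$ only; see
Definition \ref{def}. The exponent $\alpha$ may be arbitrarily small, and the
only condition on curvature is one of
\begin{align}
S_g&\le -n(n-1)+Ce^{-\alpha r},\label{upper}\\
|S_g+n(n-1)|&\le Ce^{-\alpha r}.\label{full}
\end{align}
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{HN}}]\label{A}
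Let $(M,g)$ be ALH of regularity order $1$ with decay exponent $\alpha\in(0,n)$.
\begin{enumerate}
\item[(i)] Under \eqref{upper}, equation \eqref{Ya} has a smooth solution $u$
with $\liminf_{r\to\infty}u\ge1$. The metric $\tilde g=u^{\frac4{n-2}}g$ is
complete and has scalar curvature $-n(n-1)$.
\item[(ii)] Under \eqref{full}, this $u$ tends to $1$ at infinity and is the only
solution that does so. Every solution $\tilde u$ satisfies $\tilde u\le u$.
Moreover $(M,\tilde g)$ is ALH of regularity order $0$ with decay exponent
$\alpha$.
\end{enumerate}
\end{theorem}

The same tools give their second theorem in a few lines, so we include it.

\begin{theorem}[{\cite[Theorem 1.3]{HN}}]\label{B}
Let $\Omega_1\subset\Omega_2$ be non-empty bounded open sets with $C^1$ boundary,
such that every point of $\partial\Omega_1$ is at distance $R>0$ from
$\partial\Omega_2$. Assume that $S_g\le-n(n-1)$ on $\Omega_2$ and
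\begin{equation}\label{vol}
\frac{\Vol_g(\Omega_2\setminus\Omega_1)}{\Vol_g(\Omega_1)}
\le\sinh^2\Big(\frac{\sqrt{n(n-2)}}2R\Big).
\end{equation}
Then the first Dirichlet eigenvalue of $-c_n\Delta_g+S_g$ on $\Omega_2$ is
negative. If also $\limsup S_g<0$ at infinity, then $g$ is conformal to a
complete metric of scalar curvature $-n(n-1)$.
\end{theorem}

Let us describe where the proof of Theorem \ref{A} becomes simpler. The central
estimate is that every solution satisfies $\limsup_{r\to\infty}u\le1$. In
\cite[\S2.3.1]{HN} this is derived from exact blow-up solutions on model annuli.
That argument uses the existence and boundary regularity theorems of \cite{ACF},
a conformal scaling law, the limit of the model solutions as the annuli widen,
and a perturbation back to $g$. We observe that exact solutions are not needed.
If $\eta$ is a parabola in $r$ of height one over a wide annulus, then
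$\eta^{-2}g$ is already an almost sharp barrier, and the estimate is immediate.

The rest is shortened by proving that $u\to1$ before asking for a rate. For the
limit, the first piece of the glued sub-solution of \cite[\S2.2]{HN} suffices.
The two-sided rate $e^{-\alpha r}$ then comes from one linear comparison. No
gluing of barriers, global super-solution or blow-up analysis is required. (The
blow-up analysis in \cite{HN} also gives a finer uniqueness criterion. That is
not part of Theorem \ref{A}, and we do not reprove it.)

The ingredients are classical. Our comparison lemma is the argument of Ahlfors
\cite{Ah}; see \cite{Yau,RRV,AR} for conformal Schwarz lemmas in higher
dimensions. Barriers that blow up at the boundary go back to \cite{Ke,Os,LN}, and
the use of widening cut-offs in the maximum principle is familiar from \cite{CY}.
The exhaustion scheme is that of \cite{AM}; a recent account is in
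\cite[\S2]{SSW}. The gradient estimate, the passage from the upper bound to
maximality, and the test function for Theorem \ref{B} are as in \cite{HN}.

One point needs more care than it receives in \cite{HN}. The estimate
$u=1+\OO(e^{-\alpha r})$ shows at once that $\tilde g$ approaches the model at the
right rate. However, the definition of ALH also asks that the radial coordinate
vector have length exactly one. In \cite[\S2.4]{HN} this is arranged by a
coordinate defined by an integral to infinity, which is differentiated using the
bound $\partial_\theta u=\OO(e^{(1-\alpha)r})$. This bound is integrable only when
$\alpha>1$. We use the same coordinate in that range, and supply an argument for
$\alpha\le1$. The extra argument serves only this normalisation.

Sections \ref{s:def}--\ref{s:end} prove Theorem \ref{A}, apart from the
normalisation for $\alpha\le1$, which is carried out in Section \ref{s:slow}.
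Section \ref{s:vol} proves Theorem \ref{B}. Only standard elliptic theory is
quoted.

\section{The Yamabe problem on ALH manifolds}

\subsection{Definitions and notation}\label{s:def}

Suppose that $M=M_0\cup([0,\infty)\times N)$, with $M_0$ compact and $N$ closed.
Let $r$ be the coordinate on $[0,\infty)$, and let $\theta^a$ be coordinates from a
fixed finite atlas of $N$. A reference metric on the end has the form
\[
\go=dr^2+f(r)^2\ho,\qquad f(r)=f_k(r+r_0).
\]
Here $r_0>0$, the metric $\ho$ on $N$ has scalar curvature $(n-1)(n-2)k$, and $f_k$
is $\sinh$, $\exp$ or $\cosh$ according as $k=1$, $0$ or $-1$. In each case
$q:=f'/f=1+\OO(e^{-2r})$. The symbol $\OO_m$ means that a bound holds for all
coordinate derivatives of order at most $m$.

\begin{defn}[\cite{HN}]\label{def}
The metric $g$ is \emph{ALH of regularity order $m$ with decay exponent $\alpha$}
if, for some such splitting and reference metric,
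\[
g_{rr}=1,\qquad g_{ra}=\OO_m(e^{(1-\alpha)r}),\qquad
g_{ab}=\go_{ab}+\OO_m(e^{(2-\alpha)r}).
\]
\end{defn}

Let $g$ be as in Theorem \ref{A}. We write $\epsilon=e^{-\alpha r}$ and
$H=g-\go$. Norms without a subscript refer to $\go$.

Around a point $x=(r_*,\theta_*)$ with $r_*$ large, put
$y=(r-r_*,e^{r_*}(\theta-\theta_*))$ and $B_x=\{|y|<1\}$. In these coordinates
$\go$ is positive definite and bounded in $C^1(B_x)$, uniformly in $x$, and $H$
has $C^1$ norm $\OO(\epsilon)$. Thus $|H|+|\mathring\nabla H|=\OO(\epsilon)$. Since
$\Delta_{\go}r=(n-1)q$, it follows that as $r\to\infty$, for any fixed $\beta$,
\begin{equation}\label{r}
\begin{gathered}
|dr|_g\to1,\qquad\Delta_gr\to n-1,\\
\Delta_ge^{-\beta r}=\big(\beta^2-(n-1)\beta+o(1)\big)e^{-\beta r}.
\end{gathered}
\end{equation}

It is convenient to normalise curvature by setting
\[
\kappa=\frac{n(n-2)}4,\qquad\sigma=-\frac{S_g}{n(n-1)},\qquad
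K[u]=u^{-\frac4{n-2}}\Big(\frac{\Delta_gu}{\kappa u}+\sigma\Big).
\]
Then \eqref{Ya} reads $K[u]=1$. For a positive function $\eta$, the chain rule gives
\begin{equation}\label{Q}
K\big[\eta^{-\frac{n-2}2}\big]=Q(\eta):=|d\eta|_g^2-\frac2n\,\eta\,\Delta_g\eta+\sigma\eta^2 .
\end{equation}

\subsection{Existence of a solution}

The first three statements hold on any complete, connected, non-compact manifold.

\begin{lemma}[Comparison]\label{comp}
Let $u,v$ be positive $C^2$ functions on an open set $\Omega$, with
$K[v]\le1\le K[u]$. Suppose that $\limsup u/v\le1$ along every sequence in
$\Omega$ that has no limit point in $\Omega$. Then $u\le v$.
\end{lemma}

\begin{proof}
Otherwise $u/v$ attains a maximum $m>1$ at a point of $\Omega$. There $mv-u$
attains its minimum value $0$, so $\Delta_gu/u\le\Delta_gv/v$. At that point
\[
u^{\frac4{n-2}}\le\frac{\Delta_gu}{\kappa u}+\sigma
\le\frac{\Delta_gv}{\kappa v}+\sigma\le v^{\frac4{n-2}},
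\]
which contradicts $m>1$.
\end{proof}

\begin{corollary}\label{cut}
Let $\Omega$ be bounded and open, and let $\eta\in C^2(\overline\Omega)$ be
positive in $\Omega$ and zero on $\partial\Omega$. Every solution $u$ of \eqref{Ya}
on a neighbourhood of $\overline\Omega$ satisfies
\[
\eta^2u^{\frac4{n-2}}\le\Lambda:=\max\Big\{1,\ \sup_\Omega Q(\eta)\Big\}
\quad\text{in }\Omega.
\]
\end{corollary}

\begin{proof}
The function $v=\Lambda^{\frac{n-2}4}\eta^{-\frac{n-2}2}$ tends to infinity at
$\partial\Omega$, and $K[v]=Q(\eta)/\Lambda\le1$ by \eqref{Q}. Hence $u\le v$.
\end{proof}

Fix an exhaustion of $M$ by smooth, bounded, connected domains $D_j$.

\begin{lemma}\label{exh}
There are solutions $u_j>0$ of \eqref{Ya} on $\overline{D_j}$ with $u_j=1$ on
$\partial D_j$. A subsequence converges in $C^2_{\rm loc}(M)$ to a function $u$,
which is either identically zero or a smooth positive solution.
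\end{lemma}

\begin{proof}
The equation is $\Delta_gu=F(x,u)$ with
$F(x,t)=\kappa(t^{\frac{n+2}{n-2}}-\sigma(x)t)$. The method of sub- and
super-solutions \cite{Sa} gives a classical solution with boundary value $1$ and
$0\le u_j\le A$ whenever $F$ is $C^1$, $A\ge1$ and $F(\cdot,0)\le0\le F(\cdot,A)$
on $\overline{D_j}$. These conditions hold for large $A$. The strong maximum
principle gives $u_j>0$.

Corollary \ref{cut}, applied on coordinate balls, bounds $u_j$ on each compact set
independently of large $j$. Interior $W^{2,p}$ and Schauder estimates \cite{GT}
then give a convergent subsequence. Its limit $u\ge0$ solves
$\Delta_gu=F(x,u)$. By the strong maximum principle $u$ is zero or positive, and
in the latter case it is smooth.
\end{proof}

\begin{prop}\label{exist}
Let $g$ be as in Theorem \ref{A} and satisfy \eqref{upper}. The limit $u$ in
Lemma \ref{exh} is positive, $\liminf_{r\to\infty}u\ge1$, and $u^{\frac4{n-2}}g$ is
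complete.
\end{prop}

\begin{proof}
Let $\beta=\min\{\alpha,1\}$. Since $n\ge3$, by \eqref{r} and \eqref{upper} there
are $R,C>0$ such that
\[
\Delta_ge^{-\beta r}\le-\tfrac\beta2e^{-\beta r},\qquad
\sigma\ge1-Ce^{-\beta r}\qquad\text{for }r\ge R.
\]
Take $A>\max\{e^{\beta R},2\kappa C/\beta\}$ and $u_-=1-Ae^{-\beta r}$. On the set
$U=\{u_->0\}\subset\{r>R\}$ we have $0<u_-<1$, so
\[
\frac{\Delta_gu_-}{\kappa u_-}+\sigma
\ge1+\Big(\frac{A\beta}{2\kappa}-C\Big)e^{-\beta r}\ge1,
\]
and hence $K[u_-]\ge1$. At each boundary point of $U\cap D_j$, either $u_-=0$ or
$u_j=1$. Lemma \ref{comp} gives $u_j\ge u_-$ on $U\cap D_j$, and therefore
$u\ge u_-$ on $U$. Thus $u$ is positive and $\liminf_{r\to\infty}u\ge1$. In
particular $\inf_Mu>0$, which gives completeness.
\end{proof}

\subsection{Asymptotic behaviour of solutions}

For the rest of Section 2, $g$ is as in Theorem \ref{A} and satisfies \eqref{full}.
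Thus $\sigma=1+\OO(\epsilon)$.

\begin{prop}[Upper bound at infinity]\label{limsup}
Every solution of \eqref{Ya} on $M$ satisfies $\limsup_{r\to\infty}u\le1$.
\end{prop}

\begin{proof}
On $\{s<r<3s\}$ take $\eta=1-s^{-2}(r-2s)^2$. By \eqref{r},
$|d\eta|_g+|\Delta_g\eta|=\OO(1/s)$, so $Q(\eta)\le1+o(1)$ as $s\to\infty$.
Corollary \ref{cut} gives $u\le1+o(1)$ on $\{r=2s\}$.
\end{proof}

\begin{prop}[Rate of decay]\label{rate}
If a solution $u$ tends to $1$ at infinity, then $|u-1|+|du|=\OO(\epsilon)$.
\end{prop}

\begin{proof}
The function $v=u-1$ satisfies
\begin{equation}\label{lin}
(\Delta_g-V)v=\kappa(1-\sigma)u=\OO(\epsilon),\qquad
V=\kappa\,\frac{u^{\frac{n+2}{n-2}}-u}{u-1},
\end{equation}
where $V=n$ at points with $u=1$. As $V\to n$, \eqref{r} gives
\[
(\Delta_g-V)\epsilon=\big((\alpha+1)(\alpha-n)+o(1)\big)\epsilon .
\]
Since $\alpha<n$, we may choose $R$ and then $A$ so large that $V>0$ and
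$(\Delta_g-V)(A\epsilon\pm v)\le0$ on $\{r\ge R\}$, and $A\epsilon\pm v\ge0$ on
$\{r=R\}$. The functions $A\epsilon\pm v$ tend to zero and cannot have a negative
interior minimum. Hence $|v|\le A\epsilon$ on $\{r\ge R\}$.

Now $v$ and $\Delta_gv$ are both $\OO(\epsilon)$. The interior estimate
$|dv(x)|\le C\sup_{B_x}(|v|+|\Delta_gv|)$ finishes the proof. It follows from
\cite[Theorem 9.11]{GT} and Sobolev embedding, and its constant depends only on
$n$ and on the ellipticity and $C^1$ bounds for $g$ on $B_x$.
\end{proof}

\subsection{Uniqueness and proof of Theorem \ref{A}}\label{s:end}

We first record how to restore the condition $g_{rr}=1$.

\begin{lemma}\label{coord}
Let $\gamma$ be a metric near infinity with $|\gamma-\go|=\OO(\epsilon)$. Suppose
that $z$ is a $C^1$ function with
\[
|z-r|+|dz-dr|=\OO(\epsilon),\qquad\partial_rz=|\partial_r|_\gamma .
\]
Then, for a large constant $z_0$, the metric $\gamma$ is ALH of regularity order
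$0$ with decay exponent $\alpha$ in the coordinates $(z-z_0,\theta)$.
\end{lemma}

\begin{proof}
Since $\partial_rz>0$ and $z-r\to0$, the map $(z,\theta)$ is a diffeomorphism from
a neighbourhood of infinity onto $[z_0,\infty)\times N$. In these coordinates
$\partial_z=\partial_r/|\partial_r|_\gamma$, so $\gamma_{zz}=1$. The metric
$dz^2+f(z)^2\ho$ is a reference metric in $z-z_0$, with $r_0+z_0$ in place of
$r_0$. It differs in norm from $\go$, and so from $\gamma$, by
$\OO(\epsilon)=\OO(e^{-\alpha z})$. This gives the required bounds on the
components.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) is Proposition \ref{exist}. Under \eqref{full}, Proposition \ref{limsup}
shows that the solution $u$ found there tends to $1$. It also shows that
$\limsup_{r\to\infty}\tilde u/u\le1$ for any solution $\tilde u$. Lemma \ref{comp}
with $\Omega=M$ gives $\tilde u\le u$. If $\tilde u\to1$ as well, we may exchange
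the two solutions, so $\tilde u=u$.

By Proposition \ref{rate}, $|\tilde g-\go|=\OO(\epsilon)$. Only the radial
normalisation remains. If $\alpha>1$, we take, as in \cite{HN},
\begin{equation}\label{z}
z=r+\int_r^\infty\big(1-u^{\frac2{n-2}}(s,\theta)\big)\,ds .
\end{equation}
The bound $\partial_au=\OO(e^{(1-\alpha)r})$ is integrable, so $z$ is $C^1$ and
$\partial_az=\OO(e^{(1-\alpha)r})$. Also $z-r=\OO(\epsilon)$ and
$\partial_rz=u^{\frac2{n-2}}=|\partial_r|_{\tilde g}$. Thus Lemma \ref{coord}
applies. If $\alpha\le1$, the normalisation is Proposition \ref{slow} below.
\end{proof}

\subsection{The radial coordinate for slowly decaying metrics}\label{s:slow}

For $\alpha\le1$ we show that $u$ has integrable angular derivatives up to an
error $\OO(\epsilon^2)$. We then absorb that error by slightly bending the radial
curves.

\begin{lemma}\label{split}
Let $\alpha\le1$, and let $u$ be the solution tending to $1$. Then
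$u=1+w+\OO(\epsilon^2)$ for a $C^1$ function $w=\OO_1(\epsilon)$.
\end{lemma}

\begin{proof}
Let $\tau=\operatorname{tr}_{\go}H=\OO_1(\epsilon)$, and set
\[
w=\frac1{c_n}\Big(\int_r^\infty e^{r-s}\tau(s,\theta)\,ds-\tau\Big)=\OO_1(\epsilon).
\]
With a prime denoting $\partial_r$, we have $c_n(w'-w)=-\tau'$.

In this proof $\nabla$, $\dv$ and $\Delta$ refer to $\go$, and $L=\Delta-n$. For
distributions near infinity, the sign $\equiv$ means equality modulo terms
$G+\dv F$ with $|G|+|F|=\OO(\epsilon^2)$. If $G=\OO(\epsilon^2)$, then
$G'=\dv(G\partial_r)-(n-1)qG\equiv0$. As $\alpha\le1$, both $e^{-2r}$ and
$e^{-r}\epsilon$ are $\OO(\epsilon^2)$. In particular the angular gradient of a
function $\psi=\OO_1(\epsilon)$ has norm $\OO(\epsilon^2)$, so
\begin{equation}\label{radial}
\Delta\psi\equiv\psi''+(n-1)\psi' .
\end{equation}

\emph{Step 1: the function $\phi=u-1-w$ satisfies $L\phi\equiv0$.}
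We use the standard divergence form of the scalar curvature. The difference $T$
of the connections of $g$ and $\go$ has norm $\OO(\epsilon)$. Hence, contracting
the formula for $\Ric_g-\Ric_{\go}$,
\[
S_g=g^{ij}(\Ric_{\go})_{ij}
+\nabla_k\big(g^{ij}T^k_{ij}-g^{ik}T^j_{ji}\big)+\OO(\epsilon^2).
\]
The vector field in brackets is dual to $\dv H-d\tau+\OO(\epsilon^2)$. Since
$\Ric_{\go}=-(n-1)\go+\OO(e^{-2r})$ in norm, we obtain
\begin{equation}\label{S}
S_g+n(n-1)\equiv\dv\dv H-\Delta\tau+(n-1)\tau .
\end{equation}
Put $\omega_a=H_{ra}$, and let $D$ be the connection of $\ho$. From $H_{rr}=0$,
$\mathring\Gamma^r_{ab}=-q\go_{ab}$ and $\mathring\Gamma^a_{br}=q\delta^a_b$ we get
\[
(\dv H)_r=\go^{ab}D_a\omega_b-q\tau,\qquad
(\dv H)_c=\omega_c'+(n-1)q\,\omega_c+\go^{ab}D_aH_{bc}.
\]
By Definition \ref{def}, the function $G_0=\go^{ab}D_a\omega_b$ and the one-form
$\go^{ab}D_aH_{bc}\,d\theta^c$ have size $\OO(e^{-r}\epsilon)$. The one-form
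$(\omega_c'+(n-1)q\,\omega_c)\,d\theta^c$ has divergence $G_0'+(n+1)qG_0\equiv0$.
Therefore $\dv\dv H\equiv-\tau'-(n-1)\tau$. Now \eqref{radial} and \eqref{S} give
\[
S_g+n(n-1)\equiv-\tau''-n\tau'=c_n(\partial_r+n)(\partial_r-1)w\equiv c_nLw .
\]
On the other hand, by Proposition \ref{rate}, $v=u-1$ satisfies
\[
\Delta_gv=\nabla_i(g^{ij}\partial_jv)+\OO(\epsilon^2)\equiv\Delta v,
\]
and $V=n+\OO(\epsilon)$ in \eqref{lin}. So \eqref{lin} gives
$c_nLv\equiv S_g+n(n-1)$. Thus $L\phi=G+\dv F$ with $|G|+|F|=\OO(\epsilon^2)$.

\emph{Step 2: $\phi=\OO(\epsilon^2)$.}
We use the weak maximum estimate \cite[Theorem 8.16]{GT}: if
$\psi\in C^1(\overline{B_x})$ satisfies $L\psi\ge G+\dv F$ weakly and $\psi\le0$ on
$\partial B_x$, then $\psi\le C\sup_{B_x}(|G|+|F|)$. The constant is independent
of $x$.

Let $W=\epsilon^2+\delta$ with $\delta>0$; no constant below depends on $\delta$.
Since $2\alpha\le n-1$, we have $LW\le-W$ on $\{r\ge R\}$ for a large $R$. As
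$\phi$ is bounded, $m=\sup_{r\ge R}|\phi|/W$ is finite.

For $r(x)\ge R+1$, let $\chi(y)$ be a fixed bump function supported in $B_x$ and
equal to $1$ at $x$. Since $W\ge e^{-2}W(x)$ on $B_x$, the function
$W_x=W-cW(x)\chi$ satisfies $LW_x\le0$ for a small fixed $c\in(0,1)$. Applying the
estimate to $\pm\phi-mW_x$ and evaluating at $x$ gives
\[
|\phi(x)|\le\big((1-c)m+C\big)W(x).
\]
On $\{R\le r\le R+1\}$ we have $|\phi|\le C'W$. It follows that
$m\le\max\{C',C/c\}$. Now let $\delta\to0$.
\end{proof}

The next lemma is a one-dimensional use of the corrugations of Nash and Kuiper
\cite{Na,Ku}. It rests on the fact that an oscillation of slope $\epsilon$
lengthens a curve by a proportion of order $\epsilon^2$.

\begin{lemma}\label{bend}
Let $\gamma$ be a smooth metric near infinity with $|\gamma-\go|=\OO(\epsilon)$.
Suppose that $\zeta$ is a $C^1$ function with
\[
|\zeta-r|+|d\zeta-dr|=\OO(\epsilon),\qquad
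\partial_r\zeta=|\partial_r|_\gamma+\OO(\epsilon^2).
\]
Then $\gamma$ is ALH of regularity order $0$ with decay exponent $\alpha$ in
suitable smooth coordinates.
\end{lemma}

\begin{proof}
We work where $r$ is large. Subtract a large multiple of $\epsilon^2$ from $\zeta$,
and smooth the result with $C^1$ error at most $\epsilon^2$. We may then assume
that $\zeta$ is smooth and
$0<\partial_r\zeta-|\partial_r|_\gamma=\OO(\epsilon^2)$.

\emph{Step 1: the amplitude.}
Choose vector fields $X_1,\dots,X_l$ on $N$ with no common zero, and put
\[
\Xi(t,\theta)=\sum_{i=1}^l\frac{\sin(it)}iX_i(\theta),\qquad\xi=\partial_t\Xi .
\]
At each point $(r,\theta)$ consider
$P(\rho)=\frac1{2\pi}\int_0^{2\pi}|\partial_r+\rho\xi|_\gamma\,dt$. We have
$P(0)=|\partial_r|_\gamma$, and $P'(0)=0$ because $\xi$ has mean zero. The mean of
$|\xi|^2_{\ho}$ is $\frac12\sum|X_i|_{\ho}^2>0$, so
\[
P''(\rho)=\frac1{2\pi}\int_0^{2\pi}
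\frac{|\partial_r\wedge\xi|_\gamma^2}{|\partial_r+\rho\xi|_\gamma^3}\,dt\ge ce^{2r}
\qquad\text{for }0\le\rho\le e^{-r},
\]
with $c>0$. Hence $P(\rho)=\partial_r\zeta$ has a unique solution
$\rho(r,\theta)\in(0,e^{-r})$. It is smooth because $P'(\rho)>0$. It satisfies
$\rho=\OO(e^{-r}\epsilon)$, so $|\rho\xi|=\OO(\epsilon)$. By the choice of $\rho$,
the function
\[
\Theta(r,\theta,t)=\int_0^t
\big(|\partial_r+\rho\,\xi(s,\theta)|_\gamma-\partial_r\zeta\big)\,ds
\]
is periodic in $t$.

\emph{Step 2: the frequency.}
Using the exponential map of $\ho$, let
$Y(r,\theta,t,\mu)=\exp_\theta(\mu\rho\,\Xi)$. For a positive function $\mu(r)$ to
be chosen, let $t(r)$ be a primitive of $1/\mu(r)$, and define
\[
\Phi(r,\theta)=\big(r,Y(r,\theta,t(r),\mu(r))\big),\qquad
\psi(r,\theta)=\mu(r)\,\Theta(r,\theta,t(r)).
\]
With subscripts denoting partial derivatives,
\[
\partial_r\Phi=\partial_r+Y_r+\mu^{-1}Y_t+\mu'Y_\mu,\qquad
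\partial_r\psi=\Theta_t+\mu\Theta_r+\mu'\Theta .
\]
At $\mu=0$ we have $Y=\theta$, and $\mu^{-1}Y_t$ extends smoothly there with value
$\rho\xi$. Put $J=\mathrm{Id}+\rho\xi\otimes dr$. It follows that the errors
\[
E=|\partial_r\Phi|_\gamma-\partial_r\zeta-\partial_r\psi
\qquad\text{and}\qquad
\Phi^*\gamma-\gamma(J\cdot,J\cdot)
\]
are smooth functions of the independent variables $(r,\theta,t,\mu,\mu')$, are
periodic in $t$, and vanish when $\mu=\mu'=0$.

By compactness on each slab $\{j\le r\le j+1\}$, there is a positive, continuous,
decreasing function $\delta(r)$ such that the bound $\mu+|\mu'|\le\delta$ implies
the following:
\begin{enumerate}
\item[(a)] $\Phi$ is so $C^1$-close to the identity on each slice $\{r\}\times N$
that it is a diffeomorphism;
\item[(b)] $|\Phi^*\gamma-\gamma(J\cdot,J\cdot)|\le\epsilon$;
\item[(c)] $E$, $\psi$ and their $\theta$-derivatives of order at most $r$ are
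bounded by $\epsilon$.
\end{enumerate}
To obtain that bound, take $\mu(r)=\int_r^\infty\nu$, where $\nu$ is smooth and
$0<\nu(s)\le\frac12e^{-s}\delta(s)$.

By (b) and Step 1, $|\Phi^*\gamma-\go|=\OO(\epsilon)$. Finally set
\[
z=\zeta+\psi-\int_r^\infty E(s,\theta)\,ds .
\]
By (c), $z$ is smooth, and $z-\zeta$ and its first $\theta$-derivatives are
$\OO(\epsilon)$. Also $\partial_rz=|\partial_r|_{\Phi^*\gamma}=1+\OO(\epsilon)$. So
Lemma \ref{coord} applies to $\Phi^*\gamma$.
\end{proof}

\begin{prop}\label{slow}
If $\alpha\le1$ and $u$ is the solution tending to $1$, then
$\tilde g=u^{\frac4{n-2}}g$ is ALH of regularity order $0$ with decay exponent
$\alpha$.
\end{prop}

\begin{proof}
With $w$ from Lemma \ref{split}, let $\zeta=r-\frac2{n-2}\int_r^\infty w\,ds$. Then
$\zeta-r=\OO_1(\epsilon)$ and
$\partial_r\zeta=1+\frac2{n-2}w=u^{\frac2{n-2}}+\OO(\epsilon^2)$. Apply Lemma
\ref{bend} to $\tilde g$.
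\end{proof}

This completes the proof of Theorem \ref{A}. For $\alpha>1$ we showed only that
the coordinate \eqref{z} is $C^1$, which suffices for regularity order $0$. Lemma
\ref{bend} holds for every $\alpha$, so it provides smooth coordinates in that
range too.

\section{The volume ratio condition}\label{s:vol}

We use the test function of \cite{HN} directly; its characterisation there as a
sup-norm minimiser is not needed. The step from a negative eigenvalue to existence
is due to Aviles and McOwen \cite[Theorem C]{AM}, and we deduce it from Lemma
\ref{comp}.

\begin{proof}[Proof of Theorem \ref{B}]
Let $d$ be the distance to $M\setminus\Omega_2$, and let
\[
\varphi=\sinh\big(\sqrt\kappa\,\min\{d,R\}\big)\in H^1_0(\Omega_2).
\]
A path from $\Omega_1$ to $M\setminus\Omega_2$ meets $\partial\Omega_1$, so $d\ge R$
on $\Omega_1$. Thus $|d\varphi|_g^2-\kappa\varphi^2$ equals
$-\kappa\sinh^2(\sqrt\kappa R)$ on $\Omega_1$, and it is at most $\kappa$ almost
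everywhere. Since $S_g\le-c_n\kappa$ on $\Omega_2$, condition \eqref{vol} gives
\[
\int_{\Omega_2}\big(c_n|d\varphi|_g^2+S_g\varphi^2\big)\,dV_g\le0 .
\]
If the first eigenvalue were non-negative, $\varphi$ would minimise this quadratic
form, and so would solve $-c_n\Delta_g\varphi+S_g\varphi=0$. That is impossible on
$\Omega_1$, where $\varphi$ is a positive constant and $S_g<0$.

Now let $u_j\to u$ be as in Lemma \ref{exh}. On a smooth, bounded, connected domain
$D\supset\Omega_2$ the first eigenvalue is again negative. So a small multiple
$\psi$ of its positive eigenfunction has $K[\psi]\ge1$. Lemma \ref{comp} gives
$u_j\ge\psi$ on $D$ for large $j$, and hence $u>0$ on $M$.

If $\limsup S_g<0$, then $\sigma$ has a positive lower bound outside a compact set
$Z$. For a small constant $c\in(0,1)$ we have $K[c]\ge1$ outside $Z$, and
$u_j\ge c$ on $Z$ for large $j$. Lemma \ref{comp} on $D_j\setminus Z$ gives
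$u_j\ge c$ on $D_j$. Thus $u\ge c$, and $u^{\frac4{n-2}}g$ is complete.
\end{proof}

\end{document}
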